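\documentclass[aps,pra,twocolumn,secnumarabic,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal entanglement rate of a correlated-photon laser with a single atom in a bimodal cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how fast a cavity QED source can emit entanglement, and show that one $V$-type atom in a bimodal cavity can come close to this limit. For any emitter, however it is driven or pumped, a cavity mode of linewidth $\kappa$ and cooperativity $C$ carries away at most $R_*=\kappa(\sqrt{1+C}-1)/2$ nats of distillable entanglement per unit time, and no smaller bound is possible. One atom under two constant drives reaches a fraction $2\sqrt2-2\approx0.83$ of $R_*$ in the good-cavity, large-$C$ limit, when its second transition is strongly coupled. For equal couplings $g$ and atomic decay rate $\gamma$, the best rate of the one-atom laser is $\min\{g\sqrt{\kappa/\gamma},(g^2\kappa)^{1/3}\}$ to within a universal factor, whenever this is large compared with $\kappa$. The incoherent pump need not be weak. At any fixed ratio of pump to decay other than unity, the steady-state entanglement and the photon numbers can both be made to grow without bound as the cavity improves. The derivations are analytical and neither eliminate the atom adiabatically nor assume Gaussian fields.
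\end{abstract}

\maketitle

\section{Introduction}

Cavity quantum electrodynamics (CQED) allows a single atom to act as the gain medium of a laser. Such lasers were analysed in the early 1990s \cite{AG,MS} and realized in the strong-coupling regime in 2003 \cite{McK}. When the atom couples to two cavity modes, the two fields can become entangled. This has been predicted for correlated-emission lasers \cite{XSZ}, for their single-atom versions \cite{Kiff}, and for a trapped atom whose motion mediates the interaction \cite{VME}.

Dey, Pal, Dutta Gupta and Deb \cite{Dey} proposed a thresholdless two-mode laser in which one $V$-type atom is subject to two coherent drives and two incoherent pumps. Their numerical results show that the drives entangle the intracavity fields but amplify them only up to a limit. The pumps amplify the fields further, but the entanglement persists only while the pumping is weak.

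Stronger entanglement is available when the atom cools a Bogoliubov combination of the two modes. Pielawa {\it et al.} \cite{Piel} introduced this idea for a beam of dressed atoms. Tang, Li and Ficek \cite{TLF} studied steady-state entanglement from a dressed $V$-type atom, to second order in the atom-cavity coupling. For three linearly coupled oscillators, Wang and Clerk \cite{WC} showed that cooling one Bogoliubov mode gives an intracavity entanglement growing as half the logarithm of the cooperativity, and the output fields were treated in Ref.~\cite{WCC}. Most recently, Gigon {\it et al.} \cite{Gigon} placed two cavities on the Mollow sidebands of a two-level system and calculated the entanglement delivered to two narrow-band qubits. Our constructions use this cooling mechanism, which is not itself new.

For a continuous source, the natural figure of merit is the entanglement emitted per unit time. Deng, Habraken and Marquardt \cite{DHM} calculated such a rate for Gaussian beams. Wang, Li and Jiang \cite{WLJ} obtained the capacities of given linear transducers by integrating over frequency the pure-loss capacity of Pirandola {\it et al.} \cite{PLOB}. It is also known that the cooperativity limits the efficiency of cavity memories and single-photon sources \cite{Gor,Goto}. To our knowledge, the largest entanglement rate of an arbitrary nonlinear, driven emitter has not been determined, nor has it been shown that one atom can approach it.

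Here we find this rate exactly, Eq.~(\ref{Rstar}). We then show that the laser of Ref.~\cite{Dey} reaches 83\% of it for suitable couplings, Eq.~(\ref{83}). For equal couplings we find the optimal rate of that laser up to a constant factor, Eq.~(\ref{law}), and show that neither saturation nor strong pumping prevents its steady state from being bright and highly entangled.

Section~\ref{s2} sets up the model and the inequalities that we need. The results are derived and discussed in Sec.~\ref{s3}, and Sec.~\ref{s4} contains our conclusions.

\section{Theoretical formulation}\label{s2}

\subsection{Hamiltonian}

The atom has ground state $|a\rangle$ and excited states $|b\rangle$, $|c\rangle$, with $\sigma_1=|a\rangle\langle b|$ and $\sigma_2=|a\rangle\langle c|$. In the frame of the two lasers, and with $\hbar=1$, the model of Ref.~\cite{Dey} is
\begin{align}
{\cal H}&={\cal H}_{at}+\sum_j\delta_{jL}a_j^\dagger a_j+V,\nonumber\\
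{\cal H}_{at}&=\Delta_b|b\rangle\langle b|+\Delta_c|c\rangle\langle c|+\sum_j\eta_{cj}(\sigma_j+\sigma_j^\dagger),\nonumber\\
V&=\sum_jg_j(a_j\sigma_j^\dagger+a_j^\dagger\sigma_j),
\end{align}
where $j=1,2$. The master equation reads
\begin{equation}
\dot\rho=-i[{\cal H},\rho]+\sum_j\big(\kappa{\cal D}[a_j]+\gamma{\cal D}[\sigma_j]+P{\cal D}[\sigma_j^\dagger]\big)\rho,
\label{me}
\end{equation}
with ${\cal D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Here $P$ is the incoherent pump rate. The cavity is initially empty, and we define $C=4g_1^2/(\kappa\gamma)$.

\subsection{Dressed states}

We write ${\cal H}_{at}=\Omega K$, where $K$ is a fixed real matrix with three distinct eigenvalues, the extreme two differing by one. Its eigenvectors, in order of increasing energy, are $|-\rangle$, $|d\rangle$, $|+\rangle$. We set
\[
\Pi_k=|k\rangle\langle k|,\qquad u_k=\langle a|k\rangle^2,\qquad \Sigma=|-\rangle\langle+|.
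\]
The cavity modes are tuned to the outer sidebands, $\delta_{1L}=-\delta_{2L}=\Omega$. Then ${\cal H}=\Omega H_0+V$ with $H_0=K+a_1^\dagger a_1-a_2^\dagger a_2$.

Let $G_1=g_1\langle-|\sigma_1|+\rangle$ and $G_2=-g_2\langle+|\sigma_2|-\rangle$, and suppose that $0<G_2<G_1$. The part of $V$ that commutes with $H_0$ is
\begin{equation}
V_0=G(A^\dagger\Sigma+A\Sigma^\dagger),
\end{equation}
where $G^2=G_1^2-G_2^2$, $N=G_2^2/G^2$, and
\begin{align}
A&=\sqrt{N+1}\,a_1-\sqrt N\,a_2^\dagger,\nonumber\\
B&=\sqrt{N+1}\,a_2-\sqrt N\,a_1^\dagger
\label{AB}
\end{align}
are independent bosonic modes.

A useful family of drives is, with $u+v=1$ and $0<u<1$,
\begin{align}
\Delta_b&=\Delta_c=(u-v)\Omega,\nonumber\\
(\eta_{c1},\eta_{c2})&=\Omega\sqrt{uv}\,(\cos\theta,\sin\theta).
\label{fam}
\end{align}
In terms of $|e\rangle=\cos\theta|b\rangle+\sin\theta|c\rangle$, its dressed states are $|-\rangle=\sqrt u|a\rangle-\sqrt v|e\rangle$ and $|+\rangle=\sqrt v|a\rangle+\sqrt u|e\rangle$. The state $|d\rangle$ is dark and lies $u\Omega$ above $|-\rangle$. Thus $(u_-,u_+,u_d)=(u,v,0)$ and
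\begin{equation}
G_1=g_1u\cos\theta,\qquad G_2=g_2v\sin\theta.
\end{equation}

\subsection{Incoherent pumping and damping}

We first note that all field moments are bounded uniformly in time and in $\Omega$. Since $\|\sigma_j\|=1$, the moments $m_k={\rm Tr}\,\rho\,a_j^{\dagger k}a_j^k$ obey
\[
\dot m_k\le-k\kappa m_k+2kg_j\sqrt{m_km_{k-1}},
\]
and so $m_k\le(2g_j/\kappa)^{2k}$ by induction. We let $\langle\cdot\rangle$ denote the average in any limit point of the time-averaged density operator. Every such state is a steady state. Our bounds hold for all of them, so uniqueness is not needed.

The Heisenberg generator is $i\Omega[H_0,\cdot]+{\cal L}$, with ${\cal L}$ independent of $\Omega$. Let $Y$ be a polynomial in the atomic and field operators with $[H_0,Y]=\lambda Y$ and $\lambda\ne0$. Stationarity gives $\langle Y\rangle=i\langle{\cal L}Y\rangle/(\lambda\Omega)=O(1/\Omega)$. Hence, for any polynomial $X$ commuting with $H_0$,
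\begin{equation}
\langle{\cal L}_0X\rangle=O(1/\Omega),
\label{avg}
\end{equation}
where ${\cal L}_0X$ is the part of ${\cal L}X$ that commutes with $H_0$. We always choose $\Omega$ last and sufficiently large, and we suppress such error terms below.

The map ${\cal L}_0$ has three parts. The first is $i[V_0,\cdot]$. The second is the cavity damping. On functions of $A$ and $A^\dagger$ it acts as a thermal reservoir with rate $\kappa$ and occupation $N$, because the terms mixing $A$ with $B$ cancel between the two cavity modes. The same holds for $B$. The third part is atomic. It transfers population from $|k\rangle$ to $|l\rangle$ at the rate
\begin{equation}
W_{kl}=\gamma(1-u_k)u_l+Pu_k(1-u_l),
\end{equation}
and it damps $\Sigma$ at the rate
\begin{align}
\Gamma={}&\gamma\big[1-\tfrac12(u_-+u_+)+u_-u_+\big]\nonumber\\
&+P\,[u_-+u_++u_-u_+].
\end{align}

To control the saturation of the atom, we introduce $z=\Pi_--\Pi_+$ and an operator $h=\Pi_++h_d\Pi_d$. We choose the numbers $h_d$, $\beta$ and $w$ so that the atomic part of ${\cal L}_0$ maps $h$ to $\beta z-w$. This requires
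\begin{align}
W_{-+}+W_{-d}h_d&=\beta-w,\nonumber\\
W_{+-}+W_{+d}(1-h_d)&=\beta+w,\nonumber\\
(W_{d-}+W_{d+})h_d-W_{d+}&=w.
\label{pois}
\end{align}
The solution has
\begin{align}
w&=(\gamma-P)(u_--u_+)\,[\gamma(1-u_d)+2Pu_d]/\Xi,\label{w}\\
h_d&=(W_{+-}-W_{-+}+W_{+d}+2W_{d+})/\Xi,\nonumber
\end{align}
where $\Xi=\gamma(2-3u_d+3u_d^2)+P(1+3u_d^2)$. We shall always arrange that $w>0$. Equation~(\ref{pois}) then gives $h\ge0$ and $\beta\ge w$.

Let $n=A^\dagger A$, $\nu=\langle n\rangle$ and ${\cal J}=iG(A^\dagger\Sigma-A\Sigma^\dagger)$. Direct calculation gives
\begin{align*}
i[V_0,h]&=-i[V_0,n]={\cal J},\\
i[V_0,{\cal J}]&=2G^2(nz-\Pi_+).
\end{align*}
Since $n+h$ commutes with $V_0$, we also have $i[V_0,n^2+2nh]=-i[V_0,h^2]=-{\cal J}$. The cavity damping maps $n$ to $\kappa(N-n)$ and $n^2$ to $\kappa[N+(4N+1)n-2n^2]$. Applying Eq.~(\ref{avg}) to $n$, ${\cal J}$, $h$ and $n^2+2nh$ in turn, we obtain
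\begin{align}
J\equiv\langle{\cal J}\rangle&=\kappa(N-\nu),\label{m1}\\
(\Gamma+\kappa/2)J&=2G^2\langle nz-\Pi_+\rangle,\label{m2}\\
\beta\langle z\rangle&=w-J,\label{m3}\\
\beta\langle nz\rangle&=w\nu+\kappa\langle n(n-1)+nh\rangle\nonumber\\
&\quad-\kappa N(2\nu+\langle h\rangle).\label{m4}
\end{align}

These equations do not close, but the unknown higher moments have a definite sign. From $2\Pi_+\le1-z$ and Eq.~(\ref{m3}),
\begin{equation}
2\beta\langle\Pi_+\rangle\le\beta-w+J.
\label{I}
\end{equation}
We drop the nonnegative term $\langle n(n-1)+nh\rangle$ from Eq.~(\ref{m4}) and use Eqs.~(\ref{m2}) and (\ref{I}). The result is
\begin{align}
(w-2\kappa N)\nu\le{}&\frac{\beta-w}{2}+\kappa N\|h\|\nonumber\\
&+\frac J2\left[1+\frac{\beta(2\Gamma+\kappa)}{2G^2}\right].
\label{II}
\end{align}
As $J\le\kappa N$, this bounds the occupation of $A$ for any value of $G$.

\subsection{Output fields and entanglement}

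We use input-output theory \cite{GC}, with
\begin{equation}
a_{j,out}=a_{j,in}+\sqrt\kappa\,a_j,\qquad r_{out}=r_{in}+\sqrt\gamma\,\sigma_1.
\end{equation}
The field $r_{out}$ is the free-space fluorescence of transition 1, which is lost. We work in the Heisenberg picture with a purified initial state $\Psi$. This state is annihilated by $a_j(0)$ and by all input fields.

Let $E(T)$ be the entanglement that can be distilled, by local operations and two-way classical communication, from the two beams emitted during $[0,T]$. The entanglement rate is
\begin{equation}
R=\liminf_{T\to\infty}E(T)/T.
\end{equation}
We use natural logarithms, so $R/\ln2$ is in ebits per unit time. The distillable entanglement of a state $\rho_{12}$ is at most the entropy $S(\rho_1)$. It is at least the coherent information $I=S(\rho_2)-S(\rho_{12})$ \cite{DW}, and this remains true for bosonic states of finite energy \cite{PLOB}. We write $\varrho_x$ for the thermal state of mean occupation $x$, and $s(x)=(x+1)\ln(x+1)-x\ln x$ for its entropy.

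For any finite-energy state of two modes in which the combination $A$ of Eq.~(\ref{AB}) has occupation $\nu$,
\begin{equation}
I\ge\ln(N+1)-s(\nu).
\label{coh}
\end{equation}
This is an instance of Gaussian extremality \cite{WGC}, and it has a short proof. Compare $\rho_{12}$ with the product of $\varrho_\nu$ for $A$ and $\varrho_x$ for $B$. (If $\nu=0$, take a limit.) The marginal of that product on mode 2 is $\varrho_y$, with $y=(N+1)x+N(\nu+1)$. Relative entropy cannot increase under a partial trace, so as $x\to\infty$,
\[
-S(\rho_{12})+s(\nu)+\ln(x+1)\ge-S(\rho_2)+\ln(y+1)+o(1).
\]
Equation~(\ref{coh}) follows.

We apply this to temporal modes of the beams. For $\omega_m=2\pi m/T$ with $|\omega_m|\le\omega_0$, define
\begin{equation}
\widehat X_m=T^{-1/2}\int_0^Te^{i(\Omega+\omega_m)t}X(t)\,dt.
\end{equation}
Suppose that the two parties hold independent modes $b_{1m}$ and $b_{2m}$, and that the combinations
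\[
\sqrt{N_{\omega_m}+1}\,b_{1m}-\sqrt{N_{\omega_m}}\,b_{2m}^\dagger
\]
have occupations $\nu_m$ with $\limsup T^{-1}\sum_m\nu_m\le\Phi$. Here $N_\omega$ is an even, continuous function. By strong subadditivity, the total coherent information is at least the sum over $m$. There are asymptotically $\omega_0T/\pi$ pairs, and $s$ is concave and increasing. Therefore
\begin{equation}
R\ge\int_0^{\omega_0}\frac{d\omega}{\pi}\ln(1+N_\omega)-\frac{\omega_0}{\pi}\,s\!\left(\frac{\pi\Phi}{\omega_0}\right).
\label{rate}
\end{equation}

\section{Results and Discussions}\label{s3}

We first derive the upper limit on $R$. We then analyse the one-atom laser with coherent drives alone, and finally include the incoherent pump.

\subsection{The limit set by the cooperativity}

In this subsection the emitter is arbitrary. We assume only that mode 1 couples to an emitter operator $\sigma_1$ through $g_1(a_1\sigma_1^\dagger+a_1^\dagger\sigma_1)$, and that the terms $\kappa{\cal D}[a_1]$ and $\gamma{\cal D}[\sigma_1]$ are present. The emitter may have any number of levels, further cavities and memories, and any time-dependent drives, pumps and internal feedback. It receives no feedback from $a_{1,out}$ or $r_{out}$. The first party holds mode 1 and its output. The second party may hold everything else except $r_{out}$.

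Let $C_\omega=C/(1+4\omega^2/\kappa^2)$. We shall prove that
\begin{equation}
E(T)\le R_*T+\ln(1+C),
\label{conv}
\end{equation}
where
\begin{equation}
R_*=\int_0^\infty\frac{d\omega}{\pi}\ln(1+C_\omega)=\frac\kappa2\left(\sqrt{1+C}-1\right),
\label{Rstar}
\end{equation}
and that $R_*$ is the supremum of $R$ over all such emitters.

In the frame of mode 1, $\dot a_1=-\frac\kappa2a_1-ig_1\sigma_1-\sqrt\kappa a_{1,in}$. For a real function $f$ with square-integrable derivative, define
\begin{equation}
a[f]=f(T)a_1(T)-\frac1{\sqrt\kappa}\int_0^T\!\Big(\dot f-\frac\kappa2f\Big)a_{1,out}\,dt.
\end{equation}
We integrate $d(fa_1\Psi)/dt$ and use $a_{1,out}\Psi=\sqrt\kappa a_1\Psi$ and $r_{out}\Psi=\sqrt\gamma\sigma_1\Psi$. This gives the exact identity
\begin{equation}
a[f]\Psi=-\frac{ig_1}{\sqrt\gamma}\int_0^Tf\,r_{out}\,dt\;\Psi,
\label{key}
\end{equation}
in which the dynamics of the emitter does not appear.

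The commutator of $a[f]$ with its adjoint is the quadratic form
\[
Q(f)=\frac1\kappa\int_0^T\!\Big(\dot f^2+\frac{\kappa^2}4f^2\Big)dt+\frac{f(0)^2+f(T)^2}2.
\]
Let $f_0,f_1,\dots$ be its orthonormal eigenfunctions, with increasing eigenvalues $Q_m$. Without the boundary terms, $Q$ is the Neumann form. The min-max principle therefore gives $\kappa Q_m\ge(m\pi/T)^2+\kappa^2/4$.

The operators $\alpha_m=a[f_m]/\sqrt{Q_m}$ are independent modes. They span all that the first party holds, since the $f_m$ are complete and the map $f\mapsto(f(T),\dot f-\kappa f/2)$ is onto. The operators $r_m=-i\int f_mr_{out}\,dt$ are a complete set of modes of the lost field. Equation~(\ref{key}) becomes
\begin{equation}
(\alpha_m-k_mr_m)\Psi=0,\qquad k_m^2=\frac{g_1^2}{\gamma Q_m}\le C_{m\pi/T}.
\label{null}
\end{equation}

Thus the mode $(\alpha_m-k_mr_m)/\sqrt{1+k_m^2}$ is in the vacuum and is uncorrelated with everything else. It follows that $\alpha_m$ is one output of a beam splitter of transmissivity $k_m^2/(1+k_m^2)$ with a vacuum port, and the other output is lost.

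Suppose that this vacuum is replaced by $\varrho_{k_m^2}$. The channel into $\alpha_m$ then adds $k_m^2/(1+k_m^2)$ noise photons, a number equal to its transmissivity. It is therefore the same as a heterodyne measurement followed by the preparation of a coherent state. Making the replacement for every $m$, which is legitimate since $\sum k_m^2<\infty$, produces a separable state $\rho_{sep}$ of the two parties. Because $|0\rangle\langle0|\le(1+x)\varrho_x$, their actual state obeys
\begin{equation}
\rho\le\Lambda\rho_{sep},\qquad\Lambda=\prod_m(1+k_m^2).
\end{equation}

We finish with the standard max-relative-entropy argument \cite{Datta}. A separable state has fidelity at most $1/D$ with a maximally entangled state of Schmidt rank $D$. Any distillation protocol on $M$ copies of $\rho$ thus has fidelity at most $\Lambda^M/D$, so $E(T)\le\ln\Lambda$. Since $C_\omega$ decreases with $\omega$, the terms with $m\ge1$ in $\ln\Lambda$ sum to at most $R_*T$. The term $m=0$ is at most $\ln(1+C)$, which proves Eq.~(\ref{conv}). The argument also shows that the fidelity decays exponentially at any rate above $R_*$.

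To see that $R_*$ cannot be lowered, let $\sigma_1$ be a bosonic annihilation operator resonant with mode 1. Add the terms $\Gamma_1{\cal D}[\sigma_1]+\Gamma_1{\cal D}[\sigma_1^\dagger]$, and give their outputs $p_{out}$ and $q_{out}$ to the second party. The resulting linear system is stable, with
\[
\dot\sigma_1=-\tfrac\gamma2\sigma_1-ig_1a_1-\sqrt\gamma r_{in}-\sqrt{\Gamma_1}(p_{in}-q_{in}^\dagger).
\]
We take Fourier components with $\Omega=0$ and omit the index $m$. The boundary terms are $O(T^{-1/2})$ for each mode and do not contribute to $\Phi$. Define
\[
\ell=\frac\kappa2-i\omega,\quad Y=\frac\gamma2-i\omega+\frac{g_1^2}{\ell},\quad\zeta=1+\frac Y{\Gamma_1},
\]
and let $\xi=\widehat\sigma_1\Psi$. Then
\begin{gather*}
\widehat a_{1,out}\Psi=-ig_1\sqrt\kappa\,\xi/\ell,\\
\widehat p_{out}\Psi=\sqrt{\Gamma_1}\,\xi,\qquad\widehat{q^\dagger}_{out}\Psi=\sqrt{\Gamma_1}\,\zeta\xi.
\end{gather*}

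Take $b_1=\widehat a_{1,out}$ with a suitable phase, and $b_2^\dagger=(\zeta^*\widehat{q^\dagger}_{out}-\widehat p_{out})/\sqrt{|\zeta|^2-1}$. Using $2\,{\rm Re}\,Y=\gamma(1+C_\omega)$, we find
\begin{align*}
b_1\Psi&=\sqrt{\gamma C_\omega}\;\xi,\\
b_2^\dagger\Psi&=\sqrt{\gamma(1+C_\omega)+|Y|^2/\Gamma_1}\;\xi.
\end{align*}
Equation~(\ref{rate}) then applies with $\Phi=0$ and $N_\omega=C_\omega/(1+|Y|^2/\gamma\Gamma_1)$. Letting $\Gamma_1\to\infty$ and then $\omega_0\to\infty$ gives $R\to R_*$.

A single atom obeys a second bound, because $\|\sigma_1\|\le1$ implies that the modes $r_m$ contain at most $\gamma T$ photons in total. By Eq.~(\ref{null}), the occupation of $\alpha_m$ is $k_m^2$ times that of $r_m$. We use $E(T)\le S(\rho_1)$, subadditivity, and the inequality $s(y)\le\ln(1+x)+y/x$ with $x=k_m^2\gamma/\lambda$. For every $\lambda>0$,
\[
E(T)\le\sum_m\ln(1+k_m^2\gamma/\lambda)+\lambda T.
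\]
The sum is the previous one with $\gamma$ replaced by $\lambda$. Hence $R\le g_1\sqrt{\kappa/\lambda}+\lambda$, and minimizing over $\lambda$ gives
\begin{equation}
R\le3\,(g_1^2\kappa/4)^{1/3}.
\label{sat}
\end{equation}
At large $C$, one atom can therefore reach a fixed fraction of $R_*\approx g_1\sqrt{\kappa/\gamma}$ only if $\kappa\sqrt C/\gamma$ stays bounded. This is the sense in which we speak of a good cavity.

\subsection{The output of the one-atom laser}

We now return to Eq.~(\ref{me}) and bound $R$ from below by equal-time moments. For $\tau\ge0$, let
\[
Z=A-i\tau G\Sigma.
\]
Let $\epsilon$ be an upper bound, valid in every steady state, on
\begin{equation}
\langle Z^\dagger Z\rangle=\nu-\tau J+\tau^2G^2\langle\Pi_+\rangle.
\label{eps}
\end{equation}
For two families of vectors we write $x_m\simeq y_m$ when $\limsup T^{-1}\sum_m\|x_m-y_m\|^2=O(\Omega^{-2})$. Boundary terms from integration by parts are again negligible in this sense.

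First, the nonresonant atomic operators drop out. If $Y=|k\rangle\langle l|$ and $[H_0,Y]=\lambda Y$, the Langevin equation for $Y$ gives
\[
-i[(1+\lambda)\Omega+\omega_m]\,\widehat Y_m\Psi\simeq\widehat{({\cal L}Y)}_m\Psi+\widehat F_m\Psi.
\]
Here $F\Psi$ is a sum of input creation operators multiplied by bounded atomic operators. By the It\^o isometry, each $\|\widehat F_m\Psi\|$ is bounded independently of $\Omega$ and $T$. By Bessel's inequality and the moment bounds, $T^{-1}\sum_m\|\widehat{({\cal L}Y)}_m\Psi\|^2$ is also bounded. So $\widehat Y_m\Psi\simeq0$ unless $\lambda=-1$, that is, unless $Y=\Sigma$.

Next, put $b_1=\widehat a_{1,out}$, $b_2^\dagger=\widehat{a^\dagger}_{2,out}$ and $\ell=\kappa/2-i\omega$. We write the Langevin equation of mode 1 in terms of its input, and that of mode 2 in terms of its output. They reduce to
\begin{align*}
\ell\,\widehat a_1\Psi&\simeq-iG_1\widehat\Sigma\Psi,\\
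\ell^*\,\widehat{a_2^\dagger}\Psi&\simeq iG_2\widehat\Sigma\Psi+\sqrt\kappa\,b_2^\dagger\Psi,
\end{align*}
while $b_1\Psi=\sqrt\kappa\,\widehat a_1\Psi$. Eliminating the intracavity operators from $\widehat Z\Psi$ gives
\begin{equation}
\big[\chi b_1-\kappa\sqrt{N(N+1)}\,b_2^\dagger\big]\Psi\simeq\sqrt{\kappa(N+1)}\,\ell^*\widehat Z\Psi,
\label{W}
\end{equation}
where $\chi=\kappa(N+\frac12)+\tau|\ell|^2+i\omega$.

Now $|\chi|^2-\kappa^2N(N+1)=|\ell|^2D_\omega$, with
\[
D_\omega=1+\tau\kappa(2N+1)+\tau^2|\ell|^2\ge1.
\]
We divide Eq.~(\ref{W}) by $|\ell|\sqrt{D_\omega}$ and absorb the phase of $\chi$ into $b_1$. The left side is then a normalized Bogoliubov mode of the two beams. On the right side, Bessel's inequality gives $\sum_m\|\widehat Z_m\Psi\|^2\le\int_0^T\|Z(t)\Psi\|^2dt$. Consequently, up to terms that vanish as $\Omega\to\infty$, Eq.~(\ref{rate}) holds with
\begin{equation}
N_\omega=\frac{\kappa^2N(N+1)}{|\ell|^2D_\omega},\qquad\Phi=\kappa(N+1)\epsilon.
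\label{Nw}
\end{equation}

A simple special case is $\tau=0$. Suppose that $\nu\le\bar\nu$ with $\bar\nu\ge1$, and take $\omega_0=\kappa N/(\pi\bar\nu)$. We use
\[
1+N_\omega\ge\frac{(\kappa N/\omega)^2}{1+\kappa^2/4\omega^2},\qquad s(x)\le1+\ln(1+x).
\]
Equation~(\ref{rate}) then gives
\begin{equation}
R\ge\frac{\kappa N}{\pi^2\bar\nu}\left[1-\ln\Big(1+\frac1N+\frac1{\pi^2}\Big)\right]-\frac\kappa2.
\label{simple}
\end{equation}
The bracket exceeds $1/4$ for $N\ge1$, and exceeds $0.9$ for large $N$.

\subsection{The effects of coherent drives only}

Let $P=0$, and let $R_{opt}$ be the supremum of $R$ over constant drives, detunings and the coupling $g_2$. We shall show that, as $C\to\infty$ with $\kappa\sqrt C/\gamma\to0$,
\begin{equation}
\liminf\frac{R_{opt}}{R_*}\ge2\sqrt2-2=0.828\ldots
\label{83}
\end{equation}

For the family (\ref{fam}) with $P=0$, we have $\|h\|=1$ and
\begin{gather}
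w=\tfrac\gamma2(u-v),\qquad\beta=\tfrac\gamma2(u^2+v^2),\nonumber\\
\Gamma=\gamma(\tfrac12+uv).
\label{P0}
\end{gather}
Fix $N$, set $\theta=v$, and choose $v$ so that $G_2^2/G_1^2=N/(N+1)$. As $g_2\to\infty$ we can take $v\to0$. Then $G^2\to g_1^2/(N+1)$, and $w$, $\beta$ and $\Gamma$ all tend to $\gamma/2$.

We choose $\tau=\gamma/(2G^2)$, so that $\tau\kappa\to2(N+1)/C$, and we write $\mu=\kappa N/\gamma$. In this limit, Eqs.~(\ref{I}) and (\ref{II}) give $\langle\Pi_+\rangle\le J/\gamma$ and
\[
(1-4\mu)\nu\le3\mu+(1+\kappa/\gamma)\,\tau J/2.
\]
By Eq.~(\ref{eps}), $\langle Z^\dagger Z\rangle\le\nu-\tau J/2$. Also $\tau J/2\le N(N+1)/C$. For $\mu<1/4$ we may therefore take
\begin{equation}
\epsilon=\frac{3\mu+(4\mu+\kappa/\gamma)N(N+1)/C}{1-4\mu}.
\end{equation}

Now set $N=L\sqrt C$, $\omega=x\kappa\sqrt C/2$ and $\omega_0=x_0\kappa\sqrt C/2$, with $L$ and $x_0$ fixed. In the stated limit $\mu\to0$, so $\epsilon\to0$. The ratio $\pi\Phi/\omega_0$, which is asymptotic to $2\pi L\epsilon/x_0$, then vanishes. Equation~(\ref{Nw}) gives
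\[
N_\omega\to\frac{4L^2}{x^2(1+4L^2+L^2x^2)}.
\]
We insert this in Eq.~(\ref{rate}), use Fatou's lemma, and finally let $L$ and $x_0$ grow. The result is
\[
\liminf\frac{R_{opt}}{R_*}\ge\frac1\pi\int_0^\infty\ln\frac{(x^2+2)^2}{x^2(x^2+4)}\,dx=2\sqrt2-2,
\]
which is Eq.~(\ref{83}).

The rate is of order $\kappa\sqrt C$, so it is not limited by the cavity linewidth. The reason is that the entangled band extends to $\omega\sim\kappa\sqrt C$, where the Purcell spectrum $C_\omega$ falls to unity.

Unequal couplings affect only the prefactor. For $g_1=g_2=g$, take $u=3/4$, so that $g^2/G^2=16(10N+1)/9$, and choose $N=\sqrt C/6$. In the same limit, Eqs.~(\ref{II}) and (\ref{P0}) give
\[
\nu\le\frac18+\frac{275}{9}\frac{N^2}{C}+o(1)<1.
\]
Equation~(\ref{simple}) then yields $R\ge0.03R_*$. We have not optimized this number.

\subsection{The effects of the incoherent pump}

Let $g_1=g_2=g$ and $\Gamma_0=\gamma+P$, and define
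\begin{equation}
{\cal K}=\min\{g\sqrt{\kappa/\Gamma_0},\,\Gamma_0\}.
\end{equation}
For each $\delta>0$ there is a constant $c_\delta>0$ with the following property. Whenever $|P-\gamma|\ge\delta\Gamma_0$, constant drives and detunings can be chosen so that
\begin{equation}
R\ge c_\delta{\cal K}-\kappa,\qquad E_{cav}\ge\ln(c_\delta{\cal K}/\kappa).
\label{pump}
\end{equation}
Here $E_{cav}$ is the distillable entanglement between the two cavity modes in the steady state. For large ${\cal K}/\kappa$, both photon numbers are of order $({\cal K}/\kappa)^2$.

The family (\ref{fam}) is unsuitable at strong pumping, because population collects in the dark state. We therefore perturb it. Take $u=3/4$ if $P<\gamma$ and $u=1/4$ if $P>\gamma$. Let $\theta$ run over the compact interval on which $G_2/G_1=(v/u)\tan\theta$ goes from $1/2$ to $2$. Add $\varepsilon|b\rangle\langle b|$ to $K$, with $\varepsilon$ small and fixed, and rescale $K$ to restore the unit splitting.

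The eigenvalues are simple, so the eigenvectors change continuously. The ratio $G_2/G_1$ therefore still takes every value in $[1/\sqrt2,1)$, and every $N\ge1$ is available. Throughout the interval, $u_--u_+$ keeps its sign and has modulus at least $1/4$. Also $u_d\le1/2$, and $G_1\ge c_0g$ for some constant $c_0>0$.

Moreover, $u_d$ no longer vanishes. Since $\Delta_b\ne\Delta_c$, an eigenvector orthogonal to $|a\rangle$ would have to be $|b\rangle$ or $|c\rangle$, which is impossible when both drives are on. By compactness, $u_d\ge t_0$ for a constant $t_0>0$.

We have $W_{kl}\le\Gamma_0$ and $\Gamma_0\le\Xi\le2\Gamma_0$. Equations~(\ref{pois}) and (\ref{w}) thus give
\[
w\ge w_0\Gamma_0,\qquad\|h\|\le4,\qquad\beta\le2\Gamma_0,
\]
with $w_0=t_0\delta/8$. In addition, $\Gamma\le2\Gamma_0$.

Choose $N=w_0{\cal K}/(4\kappa)$. If $N<1$, Eq.~(\ref{pump}) is trivial for $c_\delta\le w_0/4$. Otherwise
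\begin{gather*}
\kappa\le\Gamma_0,\qquad\kappa N\le w/4,\\
G^2\ge c_0^2g^2/2N,\qquad\kappa N^2\Gamma_0\le g^2,
\end{gather*}
and Eq.~(\ref{II}) gives
\begin{equation}
\nu\le\bar\nu\equiv(11+10/c_0^2)/w_0.
\end{equation}
This bound depends on $\delta$ only. The two statements in Eq.~(\ref{pump}) now follow from Eqs.~(\ref{simple}) and (\ref{coh}).

For the photon numbers, note that $B$ commutes with $V_0$, so Eq.~(\ref{avg}) gives $\langle B^\dagger B\rangle=N$. Inverting Eq.~(\ref{AB}) and using the triangle inequality, we obtain
\begin{equation}
\langle a_j^\dagger a_j\rangle=N^2\big[1+O(\sqrt{\bar\nu/N})\big].
\end{equation}
The mean fields are $O(1/\Omega)$, so these photons are not a coherent background.

Three consequences are worth noting. First, fix $g$, $\gamma$ and any $P\ne\gamma$, and let $\kappa\to0$. Then $E_{cav}\ge\frac12\ln C-O(1)$, and the photon numbers grow in proportion to $C$. The limits on brightness and pump strength found in Ref.~\cite{Dey} belong to the parameters studied there and are not inherent in the model.

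Second, the entanglement has no threshold in $g$. Take $N=2/w_0$ and suppose that $\kappa(2N^2+4N)<\Gamma_0$. Then $(w-2\kappa N)N>(\beta-w)/2+\kappa N\|h\|$. With Eq.~(\ref{m1}), the bound (\ref{II}) now forces $\nu<N$ for every $g>0$. Under partial transposition, $A^\dagger A$ becomes $N$ plus a positive operator \cite{Duan,Simon}. The steady state therefore violates the Peres-Horodecki criterion.

Third, the pump can supply the damping that the atom needs. Let $\Gamma_*=(g^2\kappa)^{1/3}$. If $\gamma\ge\Gamma_*/3$, we take $P=0$, and then ${\cal K}\ge\min\{g\sqrt{\kappa/\gamma},\Gamma_*/3\}$. Otherwise we take $P=\Gamma_*-\gamma>2\gamma$, and then ${\cal K}=\Gamma_*$. In both cases Eq.~(\ref{pump}) applies with $\delta=1/3$. We combine it with Eqs.~(\ref{conv}) and (\ref{sat}). For all $g$, $\kappa$ and $\gamma$, the best rate $R_{max}$ over drives, detunings and pumps satisfies
\begin{equation}
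c\,R_0-\kappa\le R_{max}\le1.89\,R_0,
\label{law}
\end{equation}
where $c>0$ is a universal constant and
\[
R_0=\min\big\{g\sqrt{\kappa/\gamma},\,(g^2\kappa)^{1/3}\big\}.
\]
The upper bound also covers time-dependent control. For $R_0\gg\kappa$, no pulse sequence can therefore beat continuous operation by more than a constant factor.

\section{Conclusions}\label{s4}

We have shown that the largest rate at which entanglement can leave a cavity mode is exactly $\kappa(\sqrt{1+C}-1)/2$. The limit arises because every temporal mode of the beam has a partner in the lost fluorescence, with an amplitude ratio that the emitter cannot change. A single $V$-type atom under constant drives reaches 83\% of the limit when the cavity is good and the second transition is strongly coupled. With equal couplings, the same laser is optimal up to a constant factor whenever $R_0\gg\kappa$. Its steady state can be bright and highly entangled even under strong incoherent pumping.

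The results have some restrictions. We have proved that a sufficiently large finite $\Omega$ works, but we have not estimated how large it must be. In an experiment it must stay below the free spectral range of the cavity. The lower bounds assume equal cavity linewidths and full collection of both beams. They give no information when $\kappa$ is comparable to $\gamma+P$, as in the examples of Ref.~\cite{Dey}, or at $P=\gamma$, where $w$ vanishes. Whether one atom can close the remaining gap to $R_*$ is left open.

An implementation calls for two long-lived modes on opposite sidebands of a strongly driven emitter. Crossed cavities of different mode volumes would give the unequal couplings used in Eq.~(\ref{83}). The rate could be certified by homodyne detection of the two beams, since Eq.~(\ref{rate}) involves only their second moments.

\begin{thebibliography}{99}
\bibitem{AG} G. S. Agarwal and S. Dutta Gupta, Phys. Rev. A {\bf 42}, 1737 (1990).
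\bibitem{MS} Y. Mu and C. M. Savage, Phys. Rev. A {\bf 46}, 5944 (1992).
\bibitem{McK} J. McKeever, A. Boca, A. D. Boozer, J. R. Buck, and H. J. Kimble, Nature {\bf 425}, 268 (2003).
\bibitem{XSZ} H. Xiong, M. O. Scully, and M. S. Zubairy, Phys. Rev. Lett. {\bf 94}, 023601 (2005).
\bibitem{Kiff} M. Kiffner, M. S. Zubairy, J. Evers, and C. H. Keitel, Phys. Rev. A {\bf 75}, 033816 (2007).
\bibitem{VME} D. Vitali, G. Morigi, and J. Eschner, Phys. Rev. A {\bf 74}, 053814 (2006).
\bibitem{Dey} A. Dey, A. Pal, S. Dutta Gupta, and B. Deb, arXiv:2207.12304.
\bibitem{Piel} S. Pielawa, G. Morigi, D. Vitali, and L. Davidovich, Phys. Rev. Lett. {\bf 98}, 240401 (2007).
\bibitem{TLF} Z.-H. Tang, G.-X. Li, and Z. Ficek, Phys. Rev. A {\bf 82}, 063837 (2010).
\bibitem{WC} Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. {\bf 110}, 253601 (2013).
\bibitem{WCC} Y.-D. Wang, S. Chesi, and A. A. Clerk, Phys. Rev. A {\bf 91}, 013807 (2015).
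\bibitem{Gigon} P. Gigon, A. Parra-Rodriguez, J. Agust\'i, and P. Rabl, arXiv:2605.15989.
\bibitem{DHM} Z. J. Deng, S. J. M. Habraken, and F. Marquardt, New J. Phys. {\bf 18}, 063022 (2016).
\bibitem{WLJ} C.-H. Wang, F. Li, and L. Jiang, Nat. Commun. {\bf 13}, 6698 (2022).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. {\bf 8}, 15043 (2017).
\bibitem{Gor} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A {\bf 76}, 033804 (2007).
\bibitem{Goto} H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, Phys. Rev. A {\bf 99}, 053843 (2019).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\bibitem{DW} I. Devetak and A. Winter, Proc. R. Soc. A {\bf 461}, 207 (2005).
\bibitem{WGC} M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett. {\bf 96}, 080502 (2006).
\bibitem{Datta} N. Datta, IEEE Trans. Inf. Theory {\bf 55}, 2816 (2009).
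\bibitem{Duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. {\bf 84}, 2722 (2000).
\bibitem{Simon} R. Simon, Phys. Rev. Lett. {\bf 84}, 2726 (2000).
\end{thebibliography}

\end{document}
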